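\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\gb}{\nabla}
\newcommand{\gh}{\nabla_{\!h}}
\newcommand{\ddt}{\frac{\mathrm{d}\;}{\mathrm{d}t}}
\newcommand{\dtau}{\>\mathrm{d}\tau}
\newcommand{\dz}{\>\mathrm{d}z}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\Attr}{\mathcal{A}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\Iop}{\mathsf{I}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ub}{{\boldsymbol{u}}}
\newcommand{\vb}{{\boldsymbol{v}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\jb}{{\boldsymbol{j}}}
\newcommand{\kb}{{\boldsymbol{k}}}
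\newcommand{\ez}{{\boldsymbol{e}_3}}

\begin{document}

\title[B\'enard convection in a strong magnetic field]%
{B\'enard convection in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strong enough vertical magnetic field suppresses
three-dimensional B\'enard convection, for initial data of any size and all
values of the two Prandtl numbers.
Between rigid insulating plates, with arbitrary horizontal periods, every weak
solution decays exponentially to the conduction state if
$R<R_0+\pi^2Q\,\zeta^2(1+\zeta+2\sqrt R)^{-2}$.
Here $R$ and $Q$ are the Rayleigh and Chandrasekhar numbers, $\zeta$ is the
ratio of magnetic to thermal diffusivity, and $R_0$ is the critical value of $R$
without field.
The global attractor is then a single point.
For $1\ll Q\ll\zeta^2$, this criterion agrees to leading order with the linear
one, $R<\pi^2Q$.
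We also treat other boundary conditions and closed containers, and we bound the
heat carried by subcritical convection.
\end{abstract}

\maketitle


\section{Introduction}\label{s:intro}

The B\'enard problem for an electrically conducting fluid in a vertical
magnetic field is the basic model of convection in sunspots and in liquid
metals; see \cite{chandra,weiss-proctor} for reviews.
Its linear theory, due to Thompson \cite{thompson} and Chandrasekhar
\cite{chandra}, says that the field inhibits convection:
the Rayleigh number $R_S$ at which steady convection sets in grows like
$\pi^2Q$, where $Q$ is proportional to the square of the field.
The classical energy method does not see this effect, because the Lorentz force
only exchanges kinetic and magnetic energy.
It gives global stability below the non-magnetic threshold $R_0$, however strong
the field may be.

Galdi \cite{galdi} showed that the stabilising effect can be captured in a
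nonlinear analysis by a generalised energy that couples temperature and magnetic
field.
This approach was developed in \cite{rionero-mulone,galdi-padula} and in
\cite{mulone-rionero}, where the linear threshold is reached for a range of
parameters; see \cite{straughan} for a survey.
These results are conditional, that is, they need small initial data, and so is
the more recent work \cite{jiang-jiang} on fluids without resistivity.
There is a physical reason for the difficulty.
When the ratio $\zeta$ of magnetic to thermal diffusivity is small, convection
can expel the field from its cells and survive well below the linear threshold
\cite{busse:75,blanchflower}.
To our knowledge it has remained open whether, given $R>R_0$ and a finite
$\zeta$, there is any field strength for which the conduction state attracts all
solutions.

We show here that there always is.
For rigid insulating plates, all weak solutions in three dimensions tend
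exponentially to the conduction state provided that
\begin{equation}\label{q:main}
   R < R_0 + \pi^2Q\,\Bigl(\frac{\zeta}{1+\zeta+2\sqrt R}\Bigr)^2 .
\end{equation}
The condition involves neither the Prandtl number nor the horizontal periods,
and it improves on the energy method for all $Q>0$ and $\zeta>0$.
It is asymptotically sharp for $1\ll Q\ll\zeta^2$, a range relevant to liquid
metals.
For fixed $Q$, we show further that the thresholds of global and of linear
stability differ by $\mathsf{O}(1/\zeta)$.
For fixed $\zeta$ and $Q\to\infty$, \eqref{q:main} allows $R$ of order
$Q^{1/2}$ while the linear threshold is of order $Q$.
We do not close this gap, but we prove that for $R\le cQ$ any convection that
survives has Nusselt number $\Nu\le c'(1+R^2/(\zeta^2Q))$.

The method is that of Al-Jaboori and Wirosoetisno \cite{aw}, who proved that the
attractor of the Navier--Stokes equations on the $\beta$-plane is a point when
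$\beta$ is large.
Their observation is that a slow force does little work on fast waves.
They exploit it by inverting the fast operator away from its kernel and
integrating by parts in time, the resulting terms being absorbed by the
dissipation.
In our problem the force is buoyancy and the waves are Alfv\'en waves.
The force is now one of the unknowns, and the maximum principle takes the place
of the higher-order bounds of \cite{aw}, which are not available in three
dimensions.
Related uses of fast oscillations are found in \cite{schochet,gallet}, and the
idea of coupling temperature to the magnetic field goes back to \cite{galdi}.
We also mention \cite{gallet-doering}, where strong fields are shown to make
forced flows exactly two-dimensional; the result there for large data concerns
the quasi-static model, in which the Lorentz force is a linear damping.

The equations and notation are given below, and Section~\ref{s:pre} collects the
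standard estimates.
Section~\ref{s:work} contains the integration by parts, with the resulting bounds
on the work of buoyancy and on the heat transport.
The stability theorems are proved in Section~\ref{s:attr}, and the form of the
maximum principle that we need is proved in the Appendix.

\medskip
We take the depth of the layer, the thermal diffusion time and the imposed field
as units.
Writing the temperature as $T=1-z+\theta$ and the magnetic field as $\ez+\bb$,
the Boussinesq equations are
\begin{equation}\label{q:mhd}\begin{aligned}
   &\sigma^{-1}(\dy_t\ub+\ub\cdot\gb\ub)+\gb p
      = \Delta\ub + R\,\theta\,\ez + \zeta Q\,\jb\times(\ez+\bb),\\
   &\dy_t\bb+\ub\cdot\gb\bb = \dy_z\ub+\bb\cdot\gb\ub-\zeta\curl\jb,\\
   &\dy_t\theta+\ub\cdot\gb\theta = \Delta\theta+w,\\
   &\gb\cdot\ub=\gb\cdot\bb=0,\qquad \jb=\curl\bb .
\end{aligned}\end{equation}
Here $\ub=(\ub_h,w)$, $\bb=(\bb_h,b_3)$ and $\gh=(\dy_x,\dy_y)$.
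The Prandtl number $\sigma$ and the parameters $R$, $Q$ and $\zeta$ are positive.

Except in Theorem~\ref{t:box}, the domain is $\Dom=D\times(0,1)$, where $D$ is a
rectangle with periodic boundary conditions whose longer side is $L$.
On the plates $z=0$ and $z=1$ we impose $\theta=w=0$ and one of the following.
\begin{enumerate}
\item[(i)] Rigid insulating plates: $\ub=0$, and $\bb$ extends to a
divergence-free field in $H^1(D\times\Real)$ which is curl-free outside $\Dom$.
\item[(ii)] Rigid perfectly conducting plates: $\ub=0$, $b_3=0$ and
$\dy_z\bb_h=0$, with $\int_\Dom\bb_h=0$.
\item[(iii)] Stress-free plates with vertical field: $\dy_z\ub_h=0$, $\bb_h=0$
and $\dy_zb_3=0$, with $\int_\Dom\ub_h=0$ and $\int_\Dom b_3=0$.
\end{enumerate}
The integrals in (ii) and (iii) are conserved quantities.
We put
\begin{equation}
   \Lambda:=1 \ \textrm{ in case (i)},\qquad
   \Lambda:=\max\{1,L/2\} \ \textrm{ in cases (ii) and (iii)}.
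\end{equation}

The norm and inner product of $L^2(\Dom)$ are written $|\cdot|$ and
$(\cdot,\cdot)$.
By $\|\bb\|$ we mean the $L^2$ norm over $D\times\Real$ in case (i), and $|\bb|$
otherwise.
Scalars in $H_0^1$ vanish on the plates, and $V$ is the space of divergence-free
$H^1$ velocities satisfying the boundary and integral conditions that make sense
in $H^1$.
The letter $c$ stands for absolute constants, and $C$ for constants that may
depend on $\Dom$ and on other parameters, but never on the solution.


\section{Preliminary Estimates}\label{s:pre}

The material in this section is known, and we record it in the form used later.
Let
\begin{equation}\begin{aligned}
   &E:=\tfrac12\bigl(\sigma^{-1}|\ub|^2+\zeta Q\,\|\bb\|^2+R\,|\theta|^2\bigr),
   \qquad H:=X^2+Y^2+Z^2,\\
   &X:=|\gb\ub|,\qquad Y:=\zeta Q^{1/2}|\jb|,\qquad Z:=R^{1/2}|\gb\theta|.
\end{aligned}\end{equation}

By a weak solution we mean a solution of \eqref{q:mhd} in the sense of
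distributions, weakly continuous in $L^2$ and satisfying the boundary conditions
in the usual weak sense, with two further properties.
First, on bounded time intervals, $\ub,\bb\in L_t^\infty L^2\cap L_t^2H^1$ and
$\theta\in L_t^\infty L^\infty\cap L_t^2H_0^1$.
Second, the energy inequality
\begin{equation}\label{q:en}
   \tfrac12\Bigl[\sigma^{-1}|\ub|^2+\zeta Q\,\|\bb\|^2\Bigr]_{t_0}^t
   +\int_{t_0}^t(X^2+Y^2)\dtau \le R\int_{t_0}^t(\theta,w)\dtau
\end{equation}
holds for all $t\ge t_0$, when $t_0=0$ and for almost every $t_0>0$.
We call such $t_0$ admissible.
Smooth solutions have these properties.
For data of finite energy with bounded temperature, weak solutions are obtained
by the Galerkin method (cf.\ \cite{sermange-temam}), leaving the temperature
equation undiscretised.
Our results hold for every weak solution, however it is constructed.

As $\theta$ is bounded, $\dy_t\theta\in L_t^2H^{-1}$, so
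$\theta\in C_tL^2$ and
\begin{equation}\label{q:enth}
   \frac12\ddt|\theta|^2+|\gb\theta|^2=(\theta,w).
\end{equation}
Together with \eqref{q:en}, this gives, for admissible $t_0$,
\begin{equation}\label{q:entot}
   E(t)-E(t_0)\le\int_{t_0}^t\bigl\{2R\,(\theta,w)-H\bigr\}\dtau .
\end{equation}
By the maximum principle (cf.\ \cite{fmt}, and Lemma~\ref{l:max} below), there is
a time $t_*$, depending only on $|\theta(0)|$ and $\Dom$, after which
$-\frac1{10}\le T\le\frac{11}{10}$.
Hence
\begin{equation}\label{q:max}
   |\theta|_{L^\infty}^{}\le\tfrac{11}{10}\quad\textrm{and}\quad
   |T-\tfrac12|_{L^\infty}^{}\le\tfrac35\qquad\textrm{for } t\ge t_*.
\end{equation}
We take $t_*=0$ if $0\le T\le1$ initially.

Next, we have
\begin{equation}\label{q:poi}
   |\gb\bb|\le|\jb|,\qquad |\ub|\le\frac\Lambda\pi\,|\gb\ub|,\qquad
   |\bb|\le\frac\Lambda{\sqrt2}\,|\jb|,\qquad \|\bb\|\le C\,|\jb| .
\end{equation}
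In cases (ii) and (iii) these follow from integration by parts, the plates being
flat, and from Poincar\'e's inequality.
In case (i), $\|\gb\bb\|=|\jb|$, and we expand in horizontal Fourier modes.
The mode $\kb=0$ of $\bb$ vanishes outside $0<z<1$, so Poincar\'e's inequality
applies to it.
For $\kb\ne0$, the last inequality holds with $C=1/|\kb|$.
Moreover, $\bb_\kb$ is given by the Biot--Savart law, as a convolution in $z$ of
$\jb_\kb$ with the kernel $(\mathrm{i}\kb,\dy_z)\,\ex^{-|\kb||z|}/(2|\kb|)$.
This kernel has modulus at most $1/\sqrt2$, which gives the third inequality.
It follows from \eqref{q:poi} that $E\le CH$.

The energy method rests on the inequality \cite{joseph}
\begin{equation}\label{q:r0}
   (\theta,w)\le R_0^{-1/2}|\gb\ub|\,|\gb\theta|
   \qquad\textrm{for } \ub\in V,\ \theta\in H_0^1,
\end{equation}
valid for all periods, where $R_0=1707.76\ldots$ for rigid plates and
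$R_0=27\pi^4/4$ for stress-free ones.

The linear threshold has a similar description.
For $\vb\in V$, let $\phi_\vb$ be the solution of $\Delta_h\phi_\vb=\dy_zv_3$ with
zero horizontal mean, so that $-\gh\phi_\vb$ is the gradient part of $\vb_h$.
Put
\begin{equation}
   A(\vb,\ub):=(\gb\vb,\gb\ub)+Q\,(\gh\phi_\vb,\gh\phi_\ub),
\end{equation}
and let $R_S=R_S(Q,\Dom)$ be the largest number such that
\begin{equation}\label{q:rs}
   (\theta,w)\le R_S^{-1/2}A(\ub,\ub)^{1/2}|\gb\theta|
   \qquad\textrm{for } \ub\in V,\ \theta\in H_0^1.
\end{equation}
An extremal of \eqref{q:rs} has $\ub_h=-\gh\phi_\ub$.
Suitably scaled, and completed by $\zeta\jb=\ub\times\ez$, it is a steady
solution of the linearisation of \eqref{q:mhd} at $R=R_S$, for every $\sigma$ and
$\zeta$.
Thus $R_S$ is Chandrasekhar's threshold for steady convection, and
$R_S/Q\to\pi^2$ as $Q\to\infty$ \cite[ch.~IV]{chandra}.

We say that the conduction state is \emph{globally stable\/} if there exist $C$
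and $\lambda>0$ such that every weak solution satisfies
\begin{equation}\label{q:gs}
   E(t)\le C\,\ex^{-\lambda(t-t_0)}E(t_0)
   \qquad\textrm{for admissible } t_0\ge t_* \textrm{ and all } t\ge t_0.
\end{equation}
To prove this it is enough to find a functional $F$ and a number $\eps_0>0$ such
that, for the same $t_0$ and $t$,
\begin{equation}\label{q:lyap}
   |F-E|\le(1-\eps_0)\,E\qquad\textrm{and}\qquad
   F(t)+\eps_0\int_{t_0}^tH\dtau\le F(t_0).
\end{equation}
Indeed, $\eps_0H\ge\lambda F$ for some $\lambda>0$, so $G(t):=\int_t^\infty F\dtau$
satisfies $\lambda G\le F=-G'$ at all admissible times after $t_*$.
Hence $G(t)\le\lambda^{-1}\ex^{-\lambda(t-t_0)}F(t_0)$.
Averaging $F(t)\le F(\tau)$ over $\tau\in(t-1,t)$ gives $F(t)\le G(t-1)$ for
$t\ge t_0+1$, and \eqref{q:gs} follows.


\section{Bounds on the Work of Buoyancy}\label{s:work}

The only source term in \eqref{q:entot} is $(\theta,w)$.
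The imposed field enters \eqref{q:mhd} through an antisymmetric operator whose
eigenfunctions are Alfv\'en waves, with frequencies of order
$(\sigma\zeta Q)^{1/2}$.
Velocities in its kernel do not depend on $z$, and they therefore have $w=0$.
So buoyancy does work only on the fast part of the flow, and our aim is to
quantify how little this work is.


\subsection{Integration by Parts in Time}\label{s:ibp}

We use the vertical component of the induction equation, written as
\begin{equation}\label{q:b3}
   \dy_zw=\dy_tb_3+\ub\cdot\gb b_3-\bb\cdot\gb w+\zeta\,(\dy_xj_2-\dy_yj_1).
\end{equation}
Only horizontal derivatives act on $\jb$ here.
Consequently, test functions need not vanish on the plates, and the magnetic
boundary conditions play no role.

\begin{lemma}\label{l:ibp}
Let $\Iop$ be a bounded operator on $L^2(\Dom)$ such that
$|\Iop\theta|_{L^\infty}^{}\le C\,|\theta|_{L^\infty}^{}$ and
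$|\gh\Iop\theta|\le C\,|\gb\theta|$ for $\theta\in H_0^1\cap L^\infty$, and whose
adjoint $\Iop^*$ is bounded from $H^1$ to $H_0^1$.
For a weak solution, put $\xi:=\Iop\theta$ and $a:=\Iop^*b_3$.
Then $(\theta,a)$ is locally absolutely continuous in time and
\begin{equation}\label{q:ibp}
   (\xi,\dy_zw)=\ddt(\theta,a)+\Lin+\Non,
\end{equation}
where
\begin{equation}\label{q:LN}\begin{aligned}
   &\Lin:=(\gb\theta,\gb a)+\zeta\,(j_1,\dy_y\xi)-\zeta\,(j_2,\dy_x\xi),\\
   &\Non:=(\xi,\ub\cdot\gb b_3-\bb\cdot\gb w)-\bigl((T-\tfrac12)\,\ub,\gb a\bigr).
\end{aligned}\end{equation}
\end{lemma}

\noindent{\sc Proof.}
Since $w-\ub\cdot\gb\theta=-\gb\cdot((T-\frac12)\ub)$, the temperature equation
gives
\begin{equation}\label{q:tha}
   (\dy_t\theta,a)=\bigl((T-\tfrac12)\,\ub,\gb a\bigr)-(\gb\theta,\gb a).
\end{equation}
We multiply \eqref{q:b3} by $\xi$, integrate the last term by parts in $x$ and
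$y$, and write
\begin{equation}\label{q:prod}
   (\xi,\dy_tb_3)=(\theta,\dy_ta)=\ddt(\theta,a)-(\dy_t\theta,a).
\end{equation}
With \eqref{q:tha}, this is \eqref{q:ibp}.

To justify the computation for a weak solution, we mollify \eqref{q:b3} and the
temperature equation in time.
All terms of the mollified \eqref{q:b3} are then either integrable in space or
horizontal derivatives of $L^2$ functions.
It can thus be tested with any bounded function whose horizontal gradient is in
$L^2$, by cutting off near the plates and smoothing.
Hence \eqref{q:prod} holds for the mollified fields.

On removing the mollifier, $a$ converges in $L_t^2H_0^1$ and $\dy_t\theta$ in
$L_t^2H^{-1}$.
Also, $\xi$ converges boundedly almost everywhere along a subsequence, $\gh\xi$
and $\jb$ converge in $L_t^2L^2$, and $\dy_zw$ and the quadratic terms of
\eqref{q:b3} converge in $L_t^1L^1$.
So \eqref{q:ibp} holds in the sense of distributions, with $(\xi,\dy_zw)$, $\Lin$
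and $\Non$ locally integrable in time.
Finally, $(\theta,a)$ is continuous because $\theta$ is continuous and $\bb$ is
weakly continuous in $L^2$.
\qed


\subsection{Bound in the Whole Layer}\label{s:layer}

The natural choice for $\Iop$ is the inverse of $-\dy_z$ with zero vertical mean,
which is the counterpart of the operator $\mathsf{I}_\Omega$ of \cite{aw}:
\begin{equation}\label{q:I0}\begin{aligned}
   &\Iop_0\theta:=\int_z^1(1-z')\,\theta\dz'-\int_0^zz'\,\theta\dz',\\
   &\Iop_0^*b_3=\int_0^z(b_3-\bar b_3)\dz',\qquad\textrm{where }
     \bar b_3:=\int_0^1b_3\dz .
\end{aligned}\end{equation}
For small disturbances of a perfectly conducting fluid, $\Iop_0^*b_3$ is the
vertical displacement of the fluid particles.

\begin{theorem}\label{t:work}
Let $(\ub,\bb,\theta)$ be a weak solution and let $a=\Iop_0^*b_3$.
Then $|(\theta,a)|\le|\theta|\,|\bb|/\pi$ and, for almost every $t\ge t_*$,
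\begin{equation}\label{q:work}
   \Bigl|(\theta,w)-\ddt(\theta,a)\Bigr|
   \le\frac1\pi\,\bigl\{(1+\zeta)\,|\gb\theta|+2\Lambda\,|\gb\ub|\bigr\}\,|\jb| .
\end{equation}
\end{theorem}

The right-hand side is quadratic in the solution, although the equations are
nonlinear.
Since $|\jb|=Y/(\zeta Q^{1/2})$, it is small compared with $H$ when $Q$ is large,
whatever the amplitude.

\medskip\noindent{\sc Proof.}
The function $\xi=\Iop_0\theta$ has zero vertical mean and $\dy_z\xi=-\theta$.
As $w=0$ on the plates, $(\xi,\dy_zw)=(\theta,w)$.
By Poincar\'e's inequality in $z$, $\Iop_0$ and $\Iop_0^*$ have norm at most
$1/\pi$ on $L^2$, which gives the bound on $(\theta,a)$.
Both operators commute with $\gh$, and $\dy_za=b_3-\bar b_3$, so
\begin{equation}\label{q:w1}
   |\gh\xi|\le\frac1\pi\,|\gb\theta|,\qquad
   |\gb a|^2\le\frac1{\pi^2}\bigl(|\gh b_3|^2+|\dy_zb_3|^2\bigr)
   \le\frac1{\pi^2}\,|\jb|^2 .
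\end{equation}
From \eqref{q:I0} we also read off
$|\xi|_{L^\infty}^{}\le\frac12|\theta|_{L^\infty}^{}$.
Lemma~\ref{l:ibp} therefore applies, and \eqref{q:w1} gives
$|\Lin|\le(1+\zeta)\,|\gb\theta|\,|\jb|/\pi$.

For the other term we use \eqref{q:max} and then \eqref{q:poi},
\begin{equation}\begin{aligned}
   |\Non|&\le\frac{11}{20}\bigl(|\ub|\,|\jb|+|\bb|\,|\gb\ub|\bigr)
      +\frac3{5\pi}\,|\ub|\,|\jb|\\
   &\le\Bigl(\frac{11}{20\pi}+\frac{11}{20\sqrt2}+\frac3{5\pi^2}\Bigr)
      \Lambda\,|\gb\ub|\,|\jb| .
\end{aligned}\end{equation}
The number in brackets is less than $0.625<2/\pi$.
\qed


\subsection{Bound on the Heat Transport}\label{s:nu}

The same computation can be carried out in a thin layer next to one plate.
This bounds the Nusselt number
\begin{equation}\label{q:nudef}
   \Nu:=1+\limsup_{t\to\infty}\frac1{t\,|D|}\int_0^t(\theta,w)\dtau,
\end{equation}
where $|D|$ is the area of $D$.

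\begin{theorem}\label{t:nu}
There are absolute constants $c_1,c_2>0$ such that, if $R\le c_1Q$, every weak
solution has
\begin{equation}\label{q:nu}
   \Nu\le c_2\Bigl(1+\frac{\Lambda^2R^2}{\zeta^2Q}\Bigr).
\end{equation}
\end{theorem}

The usual bound $\Nu\le c\,(1+R^{1/2})$ \cite{doering-constantin} holds unchanged
in the presence of the field.
Theorem~\ref{t:nu} improves on it when $1\ll R\ll(\zeta^2Q/\Lambda^2)^{2/3}$.

\medskip\noindent{\sc Proof.}
Put $h:=\Nu-1$.
By \eqref{q:en} and the boundedness of $\theta$, $h$ is finite and
$|\bb(t)|=\mathsf{O}(t^{1/2})$.
Take $t_n\to\infty$ realising the upper limit in \eqref{q:nudef}, and let
$\langle g\rangle:=\limsup_n(t_n|D|)^{-1}\int_0^{t_n}g\dtau$.
From \eqref{q:en} and \eqref{q:enth},
\begin{equation}\label{q:avg}
   \langle|\gb\theta|^2\rangle=h,\qquad\langle X^2+Y^2\rangle\le Rh .
\end{equation}
If $R<1$, these and \eqref{q:r0} give $h=0$, so we assume that $R\ge1$.

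As in \cite{seis}, we first express the flux near the lower plate.
Fix $f_1\in C_c^\infty(0,1)$ with $f_1\ge0$ and $\int f_1=1$, and let
$f(z):=\delta^{-1}f_1(z/\delta)$ with $0<\delta\le1$.
We test the temperature equation with $\psi(z):=\int_0^zf\dz'-z$.
Since $w$ has zero horizontal mean,
\begin{equation}
   \ddt(\theta,\psi)=(f\theta,w)-(\theta,w)+(\theta,f').
\end{equation}
Averaging and using \eqref{q:max}, we find
\begin{equation}\label{q:flux}
   h\le c/\delta+\langle(f\theta,w)\rangle .
\end{equation}

Let $|\cdot|_\delta$ be the $L^2$ norm on $D\times(0,\delta)$.
The boundary conditions, the inequality
$|g|_\delta\le\delta^{1/2}(|g|+|\dy_zg|)$ and \eqref{q:poi} give
\begin{equation}\label{q:thin}\begin{aligned}
   &|\theta|_\delta\le\delta\,|\gb\theta|,
   &&|w|_\delta\le\delta\,|\gb\ub|,\\
   &|\ub|_\delta\le c\Lambda\delta^{1/2}|\gb\ub|,\qquad
   &&|\bb|_\delta\le c\Lambda\delta^{1/2}|\jb| .
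\end{aligned}\end{equation}
The first line implies $(f\theta,w)\le c\,\delta\,|\gb\theta|\,|\gb\ub|$, whence
$h\le c/\delta+c\,\delta R^{1/2}h$.
Taking $\delta$ to be a small multiple of $R^{-1/2}$, we recover the usual bound
\begin{equation}\label{q:dc}
   h\le c\,R^{1/2}.
\end{equation}

Now apply Lemma~\ref{l:ibp} with
\begin{equation}
   \xi=\Iop\theta:=\int_z^1f\theta\dz',\qquad a=\Iop^*b_3=f\int_0^zb_3\dz' .
\end{equation}
Both functions vanish for $z\ge\delta$, and $(\xi,\dy_zw)=(f\theta,w)$.
For $t\ge t_*$ they satisfy
\begin{equation}\begin{aligned}
   &|\xi|_{L^\infty}^{}\le c,\qquad|\gh\xi|\le c\,|\gb\theta|,\qquad
    |\gh a|\le c\,|\jb|,\\
   &|\dy_za|\le c\,\delta^{-1}|\bb|_\delta\le c\Lambda\delta^{-1/2}|\jb| .
\end{aligned}\end{equation}
In $\Non$, the large derivative $\dy_za$ is multiplied by $w$ only.
Using \eqref{q:thin}, we thus have
\begin{equation}\begin{aligned}
   &|\Lin|\le c\,(\zeta+\Lambda\delta^{-1/2})\,|\gb\theta|\,|\jb|,\\
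   &|\Non|\le c\,\bigl(|\ub|_\delta|\jb|+|\bb|_\delta|\gb\ub|+|w|_\delta|\dy_za|\bigr)
     \le c\Lambda\delta^{1/2}|\gb\ub|\,|\jb| .
\end{aligned}\end{equation}
The time derivative in \eqref{q:ibp} averages to zero.
Writing $P:=\zeta^2Q/\Lambda^2$, we obtain from \eqref{q:avg} and \eqref{q:flux}
\begin{equation}\label{q:hh}
   h\le\frac{c_3}\delta+c_3\,h\,\Bigl\{\Bigl(\frac RQ\Bigr)^{1/2}
     +\Bigl(\frac R{\delta P}\Bigr)^{1/2}+\Bigl(\frac{\delta R^2}P\Bigr)^{1/2}\Bigr\}
\end{equation}
with an absolute constant $c_3\ge1$.

Let $c_1:=(6c_3)^{-2}$.
If $R^{3/2}\le c_1P$, we choose $\delta=\min\{1,c_1P/R^2\}$.
Each of the three terms in braces is then at most $c_1^{1/2}$, so
$h\le2c_3/\delta$.
If $R^{3/2}>c_1P$, then \eqref{q:dc} gives $h\le c\,R^2/(c_1P)$.
In both cases \eqref{q:nu} follows.
\qed


\section{Stability and the Global Attractor}\label{s:attr}

Since uniqueness of weak solutions is not known, we define the global attractor
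$\Attr$ as the set of states lying on weak solutions that exist for all
$t\in\Real$ with $E$ and $|\theta|_{L^\infty}^{}$ bounded.
On such solutions $0\le T\le1$ by Lemma~\ref{l:max}.
If the conduction state is globally stable, we may therefore let $t_0\to-\infty$
in \eqref{q:gs} and conclude that $\Attr=\{0\}$.
Our main result gives an explicit condition for this.

\begin{theorem}\label{t:main}
Assume any of the boundary conditions \textup{(i)--(iii)}, and let $\sigma$,
$\zeta$ and $Q$ be any positive numbers.
If
\begin{equation}\label{q:crit}
   R<R_0+\pi^2Q\,\Bigl(\frac\zeta{1+\zeta+2\Lambda\sqrt R}\Bigr)^2,
\end{equation}
then the conduction state is globally stable and $\Attr=\{0\}$.
\end{theorem}

In particular, convection at any Rayleigh number is suppressed once
\begin{equation}
   Q>(R-R_0)\,(1+\zeta+2\Lambda\sqrt R)^2/(\pi\zeta)^2 .
\end{equation}

The estimate \eqref{q:gs} cannot hold at $R=R_S$, because small multiples of the
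neutral mode stay close to their initial value for arbitrarily long times.
When $Q\to\infty$ and $\zeta/(\Lambda Q^{1/2})\to\infty$, the range allowed by
\eqref{q:crit} is $R<(1-\mathsf{o}(1))\,\pi^2Q$.
Since $R_S/Q\to\pi^2$, the criterion is sharp to leading order in this limit.
For example, liquid gallium has $\zeta\simeq2\times10^4$.
With insulating plates and $Q=10^5$, \eqref{q:crit} then covers
$R\le8.3\times10^5$, to be compared with $\pi^2Q\simeq9.9\times10^5$ and with
$R_0\simeq1708$ from the energy method.

The momentum equation is used only through \eqref{q:en}.
This is why $\sigma$ does not appear, and it shows that for rigid plates the
theorem remains true if a Coriolis force of any strength is added.

\medskip\noindent{\sc Proof.}
We estimate a fraction $s\in(0,1)$ of the work of buoyancy by
Theorem~\ref{t:work}, and the rest by \eqref{q:r0}.
With $a=\Iop_0^*b_3$, let
\begin{equation}
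   F:=E-2sR\,(\theta,a),
\end{equation}
and put
\begin{equation}
   r:=\Bigl(\frac R{R_0}\Bigr)^{1/2},\qquad
   \alpha:=\frac{(1+\zeta)R^{1/2}}{\pi\zeta Q^{1/2}},\qquad
   \beta:=\frac{2\Lambda R}{\pi\zeta Q^{1/2}},\qquad
   \gamma:=\alpha+\beta .
\end{equation}
By \eqref{q:entot}, \eqref{q:r0} and \eqref{q:work}, for admissible $t_0\ge t_*$,
\begin{equation}\label{q:F}
   F(t)-F(t_0)\le-\int_{t_0}^t
   \bigl\{X^2+Y^2+Z^2-2\rho\,XZ-2s\alpha\,YZ-2s\beta\,XY\bigr\}\dtau,
\end{equation}
where $\rho:=(1-s)\,r$.

Condition \eqref{q:crit} says that $r^{-2}+\gamma^{-2}>1$.
Choosing $s=r^2/(r^2+\gamma^2)$, we then have
\begin{equation}\label{q:ss}
   \rho^2+s^2\gamma^2=\frac{r^2\gamma^2}{r^2+\gamma^2}<1 .
\end{equation}
The leading minors of the quadratic form in \eqref{q:F} are $1$, $1-s^2\beta^2$ and
\begin{equation}
   1-\rho^2-s^2(\alpha^2+\beta^2+2\rho\,\alpha\beta)\ge1-\rho^2-s^2\gamma^2,
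\end{equation}
where we used $\rho<1$.
All three are positive by \eqref{q:ss}, so the form is bounded below by a
positive multiple of $H$.

It remains to compare $F$ with $E$.
Using $(\zeta QR)^{1/2}|\theta|\,|\bb|\le E$ and $2\zeta^{1/2}\le1+\zeta$,
\begin{equation}\label{q:coer}
   |F-E|\le\frac{2sR}\pi\,|\theta|\,|\bb|
   \le\frac{2sR^{1/2}}{\pi(\zeta Q)^{1/2}}\,E\le s\alpha\,E,
\end{equation}
and $s\alpha<1$ by \eqref{q:ss}.
Hence \eqref{q:lyap} holds.
\qed

\medskip
For moderate $Q$, the limit $R_0+\pi^2Q$ of \eqref{q:crit} as $\zeta\to\infty$ is
smaller than $R_S$.
A better choice of $\Iop$ removes this loss, at the price of a constant that is
not explicit.

\begin{theorem}\label{t:sharp}
Assume any of the boundary conditions \textup{(i)--(iii)}.
There exists $C_1(Q,\Dom)$ such that the conduction state is globally stable
whenever
\begin{equation}\label{q:sharp}
   R<(1-C_1/\zeta)\,R_S .
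\end{equation}
\end{theorem}

Subcritical convection is thus confined to an interval of Rayleigh numbers of
length $\mathsf{O}(1/\zeta)$ below $R_S$, uniformly in $\sigma$.

\medskip\noindent{\sc Proof.}
Here $C$ depends only on $Q$ and $\Dom$, and we may assume that $R<R_S$.
Given $\theta\in L^2$, let $\vb\in V$ be the solution of
\begin{equation}\label{q:v}
   A(\vb,\vb')=(\theta,v_3')\qquad\textrm{for all }\vb'\in V,
\end{equation}
and define $\xi=\Iop\theta:=-Q\phi_\vb$.
Taking $\vb'=\vb$ gives $|\gb\vb|\le C\,|\theta|$ and, by \eqref{q:rs},
\begin{equation}\label{q:Av}
   A(\vb,\vb)\le|\gb\theta|^2/R_S .
\end{equation}
Taking $\vb'=\ub$ and recalling that $\dy_zw=\Delta_h\phi_\ub$ gives
\begin{equation}\label{q:split}
   (\theta,w)=(\gb\vb,\gb\ub)+(\xi,\dy_zw).
\end{equation}

We check the hypotheses of Lemma~\ref{l:ibp}.
As $\gh\xi$ is $Q$ times the gradient part of $\vb_h$, we have
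$|\gh\xi|\le C\,|\gb\theta|$.
For the same reason, the horizontal Fourier coefficients satisfy, in $L^2(0,1)$,
\begin{equation}
   |\xi_\kb|\le Q\,|\kb|^{-2}|(\gb\vb)_\kb|,\qquad
   |\dy_z\xi_\kb|\le Q\,|\kb|^{-1}|(\gb\vb)_\kb|\qquad(\kb\ne0),
\end{equation}
while $\xi_{\boldsymbol 0}=0$.
Hence $\sup_z|\xi_\kb(z)|\le C\,|\kb|^{-3/2}|(\gb\vb)_\kb|$.
Since $\sum|\kb|^{-3}<\infty$, we find
$|\xi|_{L^\infty}^{}\le C\,|\gb\vb|\le C\,|\theta|_{L^\infty}^{}$.

For the adjoint, given $g\in L^2$, let $\vb^g\in V$ solve
$A(\vb^g,\vb')=-Q\,(\phi_{\vb'},g)$ for all $\vb'\in V$.
Then $(\Iop\theta,g)=A(\vb^g,\vb)=(\theta,v_3^g)$.
So $\Iop^*g=v_3^g\in H_0^1$, and $|\gb\Iop^*g|\le C\,|g|$.

With $a=\Iop^*b_3$ and $t\ge t_*$, we now combine \eqref{q:ibp} and
\eqref{q:split}.
We keep the terms of $\Lin$ containing $\zeta$, and bound the others using
\eqref{q:max} and \eqref{q:poi}:
\begin{equation}\begin{aligned}
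   (\theta,w)-\ddt(\theta,a)
   &\le|\gb\vb|\,X+Q^{1/2}|\gh\phi_\vb|\,Y+C\,(|\gb\ub|+|\gb\theta|)\,|\jb|\\
   &\le A(\vb,\vb)^{1/2}(X^2+Y^2)^{1/2}+C\,(|\gb\ub|+|\gb\theta|)\,|\jb| .
\end{aligned}\end{equation}
By \eqref{q:entot} and \eqref{q:Av}, $F:=E-2R\,(\theta,a)$ satisfies
\begin{equation}
   F(t)-F(t_0)\le-\Bigl\{1-\Bigl(\frac R{R_S}\Bigr)^{1/2}-\frac C\zeta\Bigr\}
   \int_{t_0}^tH\dtau,
\end{equation}
and $|F-E|\le CR\,|\theta|\,|\bb|\le C\zeta^{-1/2}E$.
Now \eqref{q:sharp} implies that $\zeta>C_1$ and
$(R/R_S)^{1/2}<1-C_1/(2\zeta)$, so \eqref{q:lyap} holds if $C_1$ is large enough.
\qed

\medskip
Finally, we consider a closed container $\Dom=D\times(0,1)$, with
$D\subset\Real^2$ smooth and bounded.
All walls are rigid, and the side wall is adiabatic, $\dy_n\theta=0$.
The exterior is an insulator, so $\bb\in H^1(\Real^3)$ is divergence-free and is
curl-free outside $\Dom$; the norm $\|\bb\|$ is now taken over $\Real^3$.
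Weak solutions are defined as before, with $H_0^1$ meaning zero trace on the
plates only.
Then \eqref{q:entot} and \eqref{q:max} are unchanged.
By the Biot--Savart law and Poincar\'e's inequality, \eqref{q:poi} holds with
some $\Lambda$ depending on $D$.

\begin{theorem}\label{t:box}
There exists $C_2(D)$ such that the conduction state in the container is globally
stable whenever $R\ge1$ and
\begin{equation}\label{q:box}
   \zeta^2Q\ge C_2\,\bigl\{(1+\zeta)^2R^{4/3}+R^2\bigr\}.
\end{equation}
\end{theorem}

For $\zeta\ge Q^{1/4}\ge1$, this gives global stability up to $R$ of order
$Q^{3/4}$.
That is the order at which, in the asymptotic theory of Busse \cite{busse:08},
modes attached to the side wall become linearly unstable.

\medskip\noindent{\sc Proof.}
Here $C$ depends only on $D$.
For small $\delta$, let $\Sigma$ be the part of $\Dom$ within distance $\delta$
of the side wall.
Then
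\begin{equation}\label{q:side}
   |\theta|_{L^2(\Sigma)}^{}\le C\delta^{1/2}|\gb\theta|,\qquad
   |\bb|_{L^2(\Sigma)}^{}\le C\delta^{1/2}|\jb|,\qquad
   |\ub|_{L^2(\Sigma)}^{}\le C\delta\,|\gb\ub| .
\end{equation}
Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$, $\chi=1$ outside $\Sigma$ and
$|\gh\chi|\le C/\delta$.
We use $\xi=\chi\Iop_0\theta$ and $a=\chi\Iop_0^*b_3$.
Both vanish near the side wall, so the proof of Lemma~\ref{l:ibp} applies, and
$(\xi,\dy_zw)=(\chi\theta,w)$.

By \eqref{q:w1} and \eqref{q:side}, $|\gh\xi|\le C\delta^{-1/2}|\gb\theta|$ and
$|\gb a|\le C\delta^{-1/2}|\jb|$, which bounds $\Lin$.
In $\Non$, the only new term is the one in which the derivative falls on $\chi$.
It is at most $C\delta^{-1}|\ub|_{L^2(\Sigma)}^{}|\bb|\le C\,|\gb\ub|\,|\jb|$.
Bounding $((1-\chi)\theta,w)$ by \eqref{q:side}, we obtain for $t\ge t_*$
\begin{equation}
   (\theta,w)-\ddt(\theta,a)\le C\,\bigl\{\delta^{3/2}|\gb\theta|\,|\gb\ub|
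   +(1+\zeta)\,\delta^{-1/2}|\gb\theta|\,|\jb|+|\gb\ub|\,|\jb|\bigr\}.
\end{equation}
It follows that $F:=E-2R\,(\theta,a)$ satisfies
\begin{equation}
   F(t)-F(t_0)\le-\Bigl\{1-C\delta^{3/2}R^{1/2}
   -C\,\frac{(1+\zeta)(R/\delta)^{1/2}+R}{\zeta Q^{1/2}}\Bigr\}\int_{t_0}^tH\dtau .
\end{equation}
We take $\delta$ to be a small multiple of $R^{-1/3}$, and then $C_2$ so large
that the factor in braces is at least $\frac12$.
Since \eqref{q:box} implies $\zeta Q\ge4C_2R$, the first two inequalities of
\eqref{q:coer} with $s=1$ give $|F-E|\le\frac12E$ when $C_2\ge1$.
This is \eqref{q:lyap}.
\qed


\appendix

\section{An $L^\infty$ Bound for the Temperature}\label{s:max}

\begin{lemma}\label{l:max}
For a weak solution, let $g$ be either $(T-1)_+$ or $(-T)_+$.
There is a constant $C(\Dom)$ such that, for all $t\ge0$,
\begin{equation}
   |g(t+1)|_{L^\infty}^{}\le C\,\ex^{-\pi^2t}\,|g(0)| .
\end{equation}
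Moreover, if $g(0)=0$ then $g(t)=0$ for all $t\ge0$.
\end{lemma}

\noindent{\sc Proof.}
We follow the argument of Nash \cite{nash}.
The function $g$ is bounded and vanishes on the plates, and
$\dy_tT\in L_t^2H^{-1}$.
We may therefore test the temperature equation with $g^{2p-1}$ for $p\ge1$.
The advection term vanishes, leaving
\begin{equation}\label{q:gp}
   \ddt|g^p|^2=-\frac{2(2p-1)}p\,|\gb g^p|^2\le-2\,|\gb g^p|^2 .
\end{equation}
So $|g|_{L^q}^{}$ is non-increasing for every $q\ge2$.
The case $p=1$ gives $|g(t)|\le\ex^{-\pi^2t}|g(0)|$, which also proves the last
statement.

By the H\"older and Sobolev inequalities,
$|g^p|^{10/3}\le C\,|\gb g^p|^2|g^p|_{L^1}^{4/3}$.
For $p\ge2$, we insert this in \eqref{q:gp}, bound $|g^p|_{L^1}^{}$ by its value
at time $t$, and integrate over $(t,t+\tau)$ to get
\begin{equation}
   |g(t+\tau)|_{L^{2p}}^{}\le(C/\tau)^{3/(4p)}\,|g(t)|_{L^p}^{} .
\end{equation}
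We apply this successively with $p=2^n$ and $\tau=2^{-n}$ for $n=1,2,\ldots$.
The time steps add up to $1$ and the product of the constants converges, so
$|g(t+1)|_{L^\infty}^{}\le C\,|g(t)|$.
\qed


\end{document}
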